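\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\setlist{itemsep=2pt,topsep=4pt}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf P}
\newcommand{\Aff}{\mathbf A}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\sHom}{\mathcal{H}om}
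\newcommand{\git}{/\!\!/}
\newcommand{\etale}{\simeq_{\mathrm{\acute et}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}

\title{Hyperelliptic Brill--Noether loci in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Brill--Noether loci of semistable vector bundles of any rank on any hyperelliptic curve are locally cut out by the minors of an explicit block catalecticant matrix. We determine exactly which of these matrices occur. We deduce when the loci are nonempty, prove that they are reduced and connected, and find their irreducible components, dimensions, and singular points.
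\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\pi:C\to\PP^1$ is a double cover, with $C$ a smooth complex projective curve of genus $g\geq2$. Fix integers $n\geq1$ and $d$, and put $\mu=d/n$. Denote by $\Mcal$ the stack of semistable bundles of rank $n$ and degree $d$ on $C$, by $\widetilde M$ its projective moduli space, and by $M\subset\widetilde M$ the stable locus. The Brill--Noether loci
\[
 B^k=\{E\in M\mid h^0(C,E)\geq k\},\qquad
 \Bcal^k=\{E\in\Mcal\mid h^0(C,E)\geq k\}
\]
carry their usual determinantal scheme structure, and $\widetilde B^k\subset\widetilde M$ is the scheme-theoretic image of $\Bcal^k$. For $n=1$ one has $B^k=W^{k-1}_d(C)$.

A \emph{type} is a sequence of integers $e=(e_1\geq\dots\geq e_{2n})$ with sum $d-n(g+1)$. Exponents will indicate repeated entries. A bundle $E$ has type $e$ if
\[
 \pi_*E\simeq\OO(e):=\OO_{\PP^1}(e_1)\oplus\dots\oplus\OO_{\PP^1}(e_{2n}).
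\]
Take one variable $z_{i,j,m}$ for each triple of integers with $e_i<m<e_j$. The number of variables is
\[
 u(e)=\sum_{i,j}\max\{0,e_j-e_i-1\}=\dim\Ext^1(\OO(e),\OO(e)).
\]
For $m\in\ZZ$, let $Z_m$ be the $2n\times2n$ matrix with entries
\[
 (Z_m)_{ij}=
 \begin{cases}
 z_{i,j,m}&\text{if }e_i<m<e_j,\\
 1&\text{if }i=j\text{ and }m=e_i,\\
 0&\text{otherwise.}
 \end{cases}
\]
When $e_1\geq0$, form the block catalecticant matrix
\[
 \Cat_e(z)=\bigl(Z_{\alpha+\beta}\bigr)_{e_{2n}-e_1\leq\alpha\leq-1,\ 0\leq\beta\leq e_1}
 =\begin{pmatrix}
 Z_{e_{2n}-e_1}&Z_{e_{2n}-e_1+1}&\cdots&Z_{e_{2n}}\\
 \vdots&\vdots&&\vdots\\
 Z_{-2}&Z_{-1}&\cdots&Z_{e_1-2}\\
 Z_{-1}&Z_0&\cdots&Z_{e_1-1}
 \end{pmatrix}.
\]
Writing $I_m$ for the ideal of $m\times m$ minors, set
\[
 X^k_e=V\bigl(I_{2n(e_1+1)-k+1}(\Cat_e(z))\bigr)\subset\Aff^{u(e)}.
\]

\begin{theorem}\label{thm:main}
Let $E$ be a semistable bundle on $C$ of type $e$, with $\ell=h^0(C,E)\geq1$. Put $u=u(e)$ and $b=\dim\Ext^1(E,E)-u$. Then $b\geq0$, and the following hold simultaneously for all $1\leq k\leq\ell$.
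\begin{enumerate}
\item If $E$ is stable, there is an embedded local \'etale isomorphism
\[
 (M,B^k,E)\etale(\Aff^u\times\Aff^b,\ X^k_e\times\Aff^b,\ 0).
\]
For any semistable $E$ the same is true with $M$ replaced by the base of a miniversal deformation of $E$.
\item If $E$ is polystable, then $\Gamma=\Aut(E)$ acts linearly on $\Aff^u$ and $\Aff^b$, preserving $X^k_e$, and
\[
 (\widetilde M,\widetilde B^k,[E])\etale
 \bigl((\Aff^u\times\Aff^b)\git\Gamma,\ (X^k_e\times\Aff^b)\git\Gamma,\ 0\bigr).
\]
\end{enumerate}
\end{theorem}

The case $n=1$ is the main theorem of Budur--Doan \cite[Theorem~1.1]{BD2}. Indeed, put $\ell'=h^1(C,E)$. Using the entries $1$ as pivots reduces $\Cat_e$ to an $\ell'\times\ell$ matrix $D_e$, and for $n=1$ this is the ordinary catalecticant matrix; see Lemma~\ref{lem:model}. In higher rank a normal form was available at stable bundles with injective Petri map, see \cite[Theorem~4.1]{BD1}. Theorem~\ref{thm:main} has no hypothesis on the Petri map, and none on the hyperelliptic curve.

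In rank one every germ is isomorphic to its tangent cone \cite[Corollary~1.2]{BD2}. This is false in every higher rank, so no matrix of linear forms can replace $\Cat_e$ in general.

\begin{proposition}\label{prop:cone}
\leavevmode
\begin{enumerate}
\item If $E\in B^k$ has type $e$ and no entry satisfies $e_{2n}+2\leq e_i\leq e_1-2$, then $(B^k,E)$ is \'etale locally isomorphic to its tangent cone.
\item If $n\geq2$, $g\geq4$, and $d=n(g-1)$, then the theta divisor $B^1\subset M$ has a point with local equation
\[
 v_0v_2-v_1\Bigl(v_1-\sum_{i=2}^{2n-1}x_ix_i'\Bigr)=0.
\]
This germ is not isomorphic to its tangent cone.
\end{enumerate}
\end{proposition}

The next result lists the models that occur. Let $\Scal_e\subset\Mcal$ be the locus of bundles of type $e$. Write $e'\preceq e$ if $e'_1+\dots+e'_j\geq e_1+\dots+e_j$ for all $j$.

\begin{theorem}\label{thm:types}
Let $e$ be a type.
\begin{enumerate}
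\item There is a semistable bundle of type $e$ on $C$ if and only if
\begin{equation}\label{eq:window}
 2e_1\leq\mu\leq2(e_{2n}+g+1).
\end{equation}
\item For $n\geq2$, there is a stable bundle of type $e$ on $C$ if and only if both inequalities in \eqref{eq:window} are strict and $e$ is not of the form $(a^n,(a-g)^n)$.
\item If $\Scal_e$ is nonempty, it is smooth and irreducible of codimension $u(e)$, and its closure is $\bigcup_{e'\preceq e}\Scal_{e'}$.
\end{enumerate}
\end{theorem}

From these two theorems and a reducedness result on $\PP^1$ (Proposition~\ref{prop:reduced}) we obtain a Brill--Noether theorem for hyperelliptic curves in all ranks. Put $k'=k-d+n(g-1)$. Outside the ranges below the loci are empty or equal to the whole moduli space.

\begin{theorem}\label{thm:global}
Assume $n\geq2$, $0<d<2n(g-1)$, and $k,k'\geq1$. Set
\[
 s=\lceil\mu/2\rceil,\qquad s'=g-1-\lfloor\mu/2\rfloor.
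\]
\begin{enumerate}
\item The locus $B^k$ is nonempty if and only if
\begin{equation}\label{eq:nonempty}
 \Bigl\lceil\frac ks\Bigr\rceil+\Bigl\lceil\frac{k'}{s'}\Bigr\rceil\leq2n
\end{equation}
and $(d,k)\neq((2s-1)n,sn)$.
\item If nonempty, $B^k$ is reduced and connected. Its irreducible components correspond bijectively to the pairs of integers $(p,q)$ with
\begin{equation}\label{eq:pairs}
 \frac ks\leq p\leq k,\qquad \frac{k'}{s'}\leq q\leq k',\qquad p+q=\min\{2n,k+k'\}.
\end{equation}
The component indexed by $(p,q)$ has rational singularities, and its codimension is
\[
 kk'-(k-p)(k'-q).
\]
\item The scheme $B^k$ is smooth at a point $E$ of type $e$ if and only if $h^0(C,E)=k$ and at least one of the following holds: $e_1=0$; $e_{2n}=-2$; no $e_i$ equals $-1$.
\item For $n\geq1$, $0\leq d\leq2n(g-1)$, and $k,k'\geq1$, statements \textup{(i)--(iii)} hold for $\Bcal^k\subset\Mcal$ with $s=\lfloor\mu/2\rfloor+1$ and $s'=g-\lceil\mu/2\rceil$, and with no excluded pair $(d,k)$.
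\end{enumerate}
\end{theorem}

For instance, if $g=7$, $n=2$, and $d=12$, then $B^3$ has three components, of dimensions $16$, $17$, and $16$. On the other hand, a nonempty $B^k$ with $k+k'\leq2n$ is always irreducible of the expected dimension.

\begin{remark}
Parts of Theorem~\ref{thm:global} were known. On any curve, slopes $0<\mu<2$ are treated by Brambila-Paz--Grzegorczyk--Newstead \cite{BGN} and Mercat \cite{Me}; the exception in Theorem~\ref{thm:types}(ii) is the one found in \cite{BGN}. For hyperelliptic curves, Brambila-Paz--Mercat--Newstead--Ongay \cite[\S6]{BMNO} came close to settling nonemptiness. In particular, for $\mu\notin\ZZ$ the sufficiency in part~(i) can also be deduced from \cite[Theorem~3.9]{BMNO} and Serre duality. Dimension bounds, and the case $k=k'=2$, are studied in \cite{ABH}. Reducedness for $n=1$ is due to Schnell--Yang \cite{SY}. We know of no earlier description of the components or of the scheme structure for arbitrary $(n,d,k)$.
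\end{remark}

\begin{remark}
As in \cite{BD2}, we push the universal bundle down to $\PP^1$. For line bundles on a \emph{general} cover of $\PP^1$, the stratification by splitting type was introduced by H.~Larson \cite{La} and Cook-Powell--Jensen \cite{CPJ}, and developed further in \cite{LLV}. Larson proved that the push-down is smooth in that setting. The maximal types in Section~\ref{sec:global} are those of \cite{La,CPJ}, and Coppens \cite{Co} has smoothness criteria for $W^r_d$ of a general $k$-gonal curve that are close to Theorem~\ref{thm:global}(iii). Explicit equations for splitting loci go back to Eisenbud--Schreyer \cite{ES}. For rational singularities we quote a theorem of Lin \cite{Lin}.

Our starting point is that for a double cover, semistability alone makes the push-down smooth, in every rank. Most of the work lies in proving that the strata are irreducible, that they contain stable bundles, and that the Brill--Noether ideals are radical.
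\end{remark}

\section{Hyperelliptic preliminaries}

Let $A=\pi^*\OO_{\PP^1}(1)$, and let $\iota$ be the covering involution. One has $K_C\simeq A^{g-1}$ and $\pi_*\OO_C=\OO\oplus\OO(-g-1)$. The curve has an equation $y^2=f$, where $y\in H^0(C,A^{g+1})$ and $f$ is a binary form of degree $2g+2$ with simple zeros.

Through $V=\pi_*E$ and multiplication by $y$, rank $n$ bundles $E$ on $C$ are equivalent to pairs
\[
 (V,\phi),\qquad \phi:V\to V(g+1),\qquad\phi^2=f,
\]
with $V$ a bundle of rank $2n$ on $\PP^1$; compare \cite{BNR}. The same holds in families. Under this equivalence $\iota^*E$ corresponds to $(V,-\phi)$. The projection formula and duality for $\pi$ give
\begin{equation}\label{eq:symmetry}
 \pi_*(E\otimes A)\simeq V(1),\qquad \pi_*(E^\vee)\simeq V^\vee(-g-1).
\end{equation}
Hence, if $E$ has type $e$,
\begin{equation}\label{eq:extremes}
 e_1\geq a\iff\Hom(A^a,E)\neq0,\qquad
 e_{2n}\leq a\iff\Hom(E,A^{a+g+1})\neq0.
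\end{equation}

\begin{lemma}\label{lem:divisor}
If $\Delta$ is an effective divisor of degree $\delta\leq g+1$ containing no fiber of $\pi$, then $\OO_C(\Delta)$ has type $(0,\delta-g-1)$.
\end{lemma}

\begin{proof}
The section defining $\Delta$ is a nowhere vanishing section of $\pi_*\OO_C(\Delta)$. The quotient is $\OO(\delta-g-1)$, and the extension splits because $\delta\leq g+1$.
\end{proof}

Let $\Bun(C)$ and $\Bun(\PP^1)$ be the stacks of vector bundles on the two curves. Both are smooth. The bundles isomorphic to $\OO(e)$ form a smooth locally closed substack of $\Bun(\PP^1)$ with normal space $\Ext^1(\OO(e),\OO(e))$. Its closure consists of the $\OO(e')$ with $e'\preceq e$; see for example \cite[\S2]{Lin}.

Let $\Vcal$ be a vector bundle on $\PP^1\times S$. Locally on $S$, its derived direct image is represented by a complex of finite free modules $\partial:K^0\to K^1$. The ideals
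\[
 J_k(\Vcal)=I_{\rank K^0-k+1}(\partial)
\]
are Fitting ideals of $\coker\partial$. They are therefore independent of the complex, and they commute with base change. The ideal $J_k(\Vcal)$ defines the locus $h^0\geq k$. The Brill--Noether schemes of a family on $C$ are defined in the same way. As $\pi$ is finite, their ideals are the $J_k$ of the pushed-down family.

\section{The push-down as a smooth morphism}

For vector bundles $F$ and $G$ on $C$, let
\[
 \Ncal(F,G)\subset\sHom(\pi_*F,\pi_*G)(g+1)
\]
be the subsheaf of maps $\chi$ with $\phi_G\chi+\chi\phi_F=0$. Thus
\[
 \Ncal(F,G)\simeq\pi_*\bigl(\sHom(\iota^*F,G)\otimes A^{g+1}\bigr).
\]
This is exact in each argument, and Serre duality on $C$ gives
\begin{equation}\label{eq:N-dual}
 H^1\bigl(\PP^1,\Ncal(F,G)(-j)\bigr)^\vee\simeq\Hom(G,\iota^*F\otimes A^{j-2}).
\end{equation}

\begin{lemma}\label{lem:sequence}
The map $\psi\mapsto\phi_G\psi-\psi\phi_F$ defines an exact sequence, functorial in $F$ and $G$,
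\begin{equation}\label{eq:sequence}
 0\longrightarrow\pi_*\sHom(F,G)\longrightarrow\sHom(\pi_*F,\pi_*G)
 \longrightarrow\Ncal(F,G)\longrightarrow0.
\end{equation}
\end{lemma}

\begin{proof}
The kernel consists of the $\OO_C$-linear maps. The image lies in $\Ncal(F,G)$ because $\phi_F^2$ and $\phi_G^2$ both equal $f$. Surjectivity is local on $\PP^1$, so we may assume that $F$ and $G$ are trivial, and then that they have rank one. In the basis $1,y$, a section $\chi$ of $\Ncal(F,G)$ is determined by $\chi(1)$. It is the image of the map $\psi$ with $\psi(1)=0$ and $\psi(y)=-\chi(1)$.
\end{proof}

\begin{proposition}\label{prop:smooth}
The morphism $\pi_*:\Bun(C)\to\Bun(\PP^1)$ is smooth at $E$ if and only if $\Hom(E,\iota^*E\otimes A^{-2})=0$. This holds whenever the Harder--Narasimhan slopes of $E$ satisfy $\mu_{\max}(E)-\mu_{\min}(E)<4$, and in particular for semistable $E$.
\end{proposition}

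\begin{proof}
Since both stacks are smooth, smoothness at $E$ means that the map of first-order deformations
\[
 \Ext^1(E,E)\longrightarrow\Ext^1(\pi_*E,\pi_*E)
\]
is surjective. Computing with cocycles on an affine cover pulled back from $\PP^1$ shows that this map is induced by the first arrow of \eqref{eq:sequence}. Its cokernel is therefore $H^1(\Ncal(E,E))$, and \eqref{eq:N-dual} applies. The last assertion follows from $\deg A^2=4$.
\end{proof}

\section{The block catalecticant family and the normal form}

Fix a type $e$ with $e_1\geq0$. Put $u=u(e)$, $R=\CC[z_{i,j,m}]$, $\ell=h^0(\OO(e))$, and $\ell'=h^1(\OO(e))$. Let $t$ be the coordinate on $\PP^1$. The matrix
\[
 T=\sum_mZ_mt^{-m}
\]
is triangular with diagonal entries $t^{-e_i}$, so it is invertible over $R[t^{\pm1}]$. Let $\Ucal$ be the bundle on $\PP^1\times\Aff^u$ obtained from the trivial bundles on the charts $t\neq\infty$ and $t\neq0$ by identifying a vector $v$ on the first with $Tv$ on the second.

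\begin{lemma}\label{lem:model}
\leavevmode
\begin{enumerate}
\item The family $\Ucal$ is a miniversal deformation of $\Ucal_0=\OO(e)$.
\item There is an $\ell'\times\ell$ matrix $D_e$ over $R$ such that, for $1\leq k\leq\ell$,
\[
 J_k(\Ucal)=I_{2n(e_1+1)-k+1}(\Cat_e)=I_{\ell-k+1}(D_e).
\]
Its rows are indexed by the pairs $(i,\alpha)$ with $e_i<\alpha\leq-1$, and its columns by the pairs $(j,\beta)$ with $0\leq\beta\leq e_j$. The corresponding entry is $z_{i,j,\alpha+\beta}$ plus terms of degree at least two. These higher terms vanish if no entry of $e$ lies in $[e_{2n}+2,e_1-2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) First-order deformations of the transition matrix $T_0=\diag(t^{-e_i})$ are matrices over $\CC[t^{\pm1}]$, modulo the matrices $XT_0+T_0Y$ with $X$ over $\CC[t^{-1}]$ and $Y$ over $\CC[t]$. In position $(i,j)$ the quotient has basis $t^{-m}$, $e_i<m<e_j$. So the Kodaira--Spencer map at $0$ is bijective.

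(ii) The \v Cech complex of $\Ucal$ is quasi-isomorphic to
\[
 R[t]^{2n}\xrightarrow{\ T\ }R[t^{\pm1}]^{2n}/R[t^{-1}]^{2n}.
\]
Let $\epsilon_1,\dots,\epsilon_{2n}$ be the standard basis. The source has basis $t^\beta\epsilon_j$, $\beta\geq0$, and the target has basis $t^{-\alpha}\epsilon_i$, $\alpha\leq-1$. The corresponding matrix entry is $(Z_{\alpha+\beta})_{ij}$.

This entry vanishes unless $\alpha+\beta\geq e_i$. Hence the basis vectors with $\beta\leq e_1$ and those with $\alpha\geq e_i-e_1$ span a finite free subcomplex $K^0\to K^1$. The differential of the quotient complex is triangular with respect to the index $i$, with bijective diagonal blocks, so it is bijective. Thus $K^\bullet$ computes the direct image. Here $\rank K^0=2n(e_1+1)$, and the matrix of $K^\bullet$ is $\Cat_e$ with some zero rows removed. This proves the first equality.

The entries $1$ of this matrix lie in distinct rows and columns, and these rows and columns form a unitriangular square submatrix $P$. The remaining rows and columns are those listed in the statement. After reordering, the matrix is $\left(\begin{smallmatrix}L&X\\Y&P\end{smallmatrix}\right)$, where $L$, $X$, $Y$ have linear entries and $L=(z_{i,j,\alpha+\beta})$. Row and column operations turn it into the direct sum of $P$ and
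\[
 D_e=L-XP^{-1}Y.
\]
This gives the second equality. Every monomial in $XP^{-1}Y$ is divisible by a product $z_{i,i',m}z_{i',i'',m'}$. Such a product exists only if $e_{2n}+2\leq e_{i'}\leq e_1-2$.
\end{proof}

\begin{proposition}\label{prop:normal-form}
Let $(S,o)$ be a smooth affine pointed variety. Let $\Vcal$ be a bundle on $\PP^1\times S$ with $\Vcal_o\simeq\OO(e)$ and with surjective Kodaira--Spencer map at $o$. Put $b=\dim S-u$. Then there are pointed morphisms from an affine scheme $S'$,
\[
 (S,o)\longleftarrow(S',o')\longrightarrow(\Aff^u\times\Aff^b,0),
\]
both \'etale at $o'$, under which $\Vcal$ and $\Ucal$ have isomorphic pull-backs. If a reductive group $\Gamma$ acts on $(S,o,\Vcal)$, trivially on $\PP^1$, then the morphisms can be chosen equivariant, for linear actions on $\Aff^u$ and $\Aff^b$ preserving the ideals $J_k(\Ucal)$.
\end{proposition}

\begin{proof}
It suffices to treat the equivariant case, since $\Gamma$ may be trivial. By complete reducibility, the Harder--Narasimhan filtration of $\Vcal_o$ splits equivariantly. So we may choose the isomorphism $\Vcal_o\simeq\OO(e)$ so that $\Gamma$ acts by constant matrices commuting with $T_0$. Conjugating $T$ by these matrices defines a linear action on $\Aff^u$ for which $\Ucal$ is equivariant.

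Let $I=S\times_{\Bun(\PP^1)}\Aff^u$ be the scheme of isomorphisms between the fibers of $\Vcal$ and of $\Ucal$. It is affine, and the chosen isomorphism is a $\Gamma$-fixed point $o'\in I$. By Lemma~\ref{lem:model}(i), $I\to S$ is smooth at $o'$. Choose a $\Gamma$-stable vector space of functions on $I$, vanishing at $o'$, that maps isomorphically onto a complement of $T^*_oS$ in $T^*_{o'}I$. Its zero scheme $S'$ is \'etale over $S$ at $o'$.

The projection $\xi:S'\to\Aff^u$ satisfies $\xi^*\Ucal\simeq\Vcal_{S'}$. Its differential at $o'$ is thus identified with the Kodaira--Spencer map of $\Vcal$, and is surjective. Choose in the same way a $\Gamma$-stable space of functions on $S'$, of dimension $b$, complementary to $\xi^*T_0^*\Aff^u$. Together with $\xi$ it defines the second morphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(S,o)$ be the base of a miniversal deformation of $E$. By Proposition~\ref{prop:smooth}, its push-down to $\PP^1\times S$ satisfies the hypothesis of Proposition~\ref{prop:normal-form}; in particular $b\geq0$. The ideals $J_k$ commute with base change, so Lemma~\ref{lem:model}(ii) gives the normal form on $S$ for all $k$ at once. If $E$ is stable, then $S\to M$ is \'etale at $o$. This proves (i).

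Let $E$ be polystable. Apply Luna's slice theorem \cite{Lu} to the Quot scheme construction of $\widetilde M$. It provides a $\Gamma$-equivariant miniversal deformation over a smooth affine $S$, and an \'etale map $S\git\Gamma\to\widetilde M$ under which $\widetilde B^k$ pulls back to $V(J_k)\git\Gamma$. The two morphisms of Proposition~\ref{prop:normal-form} are equivariant and \'etale at a fixed point. By Luna's fundamental lemma they are strongly \'etale near that point. Passing to quotients gives (ii).
\end{proof}

\section{Irreducibility of the strata}\label{sec:irreducible}

Assume $\Scal_e\neq\varnothing$. Then \eqref{eq:window} holds by \eqref{eq:extremes} and semistability, so $e_1-e_{2n}\leq g+1$. Write
\[
 V=\OO(e)=V^+\oplus V^-,\qquad V^+=\bigoplus_{i\leq n}\OO(e_i),\qquad V^-=\bigoplus_{i>n}\OO(e_i),
\]
and let $\pr:V\to V^-$ be the projection. Put
\[
 \delta_i=g+1+e_{n+i}-e_i\geq0,\qquad \delta=\sum_{i=1}^n\delta_i=d-2(e_1+\dots+e_n).
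\]
Let $H\subset\Hom(V^+,V^-(g+1))$ be the open set of maps $c$ whose determinant vanishes at exactly $\delta$ distinct points, none of them a branch point of $\pi$.

Let $\Phi$ be the scheme of all $\phi:V\to V(g+1)$ with $\phi^2=f$ such that the corresponding bundle $E_\phi$ is semistable. It surjects onto $\Scal_e$. For $\phi\in\Phi$, put $c(\phi)=\pr\circ\,\phi|_{V^+}$.

\begin{lemma}\label{lem:general-phi}
The set of $\phi$ with $c(\phi)\in H$ is dense in $\Phi$.
\end{lemma}

\begin{proof}
The scheme $\Phi$ is the fiber of $\Mcal\to\Bun(\PP^1)$ over $V$, so it is smooth by Proposition~\ref{prop:smooth}. Differentiating $\phi^2=f$ shows that its tangent space at $\phi$ is $H^0(\Ncal)$, where $\Ncal=\Ncal(E_\phi,E_\phi)$. By \eqref{eq:N-dual} and semistability, $H^1(\Ncal(-1))=0$. Hence $\Ncal$ is globally generated.

Fix $x\in\PP^1$ and trivialize $\OO(1)$ at $x$. As $E_\phi$ is locally free, $\phi(x)$ lies in the conjugacy class $Y_x\subset\End(V|_x)$ of the block matrix $\left(\begin{smallmatrix}0&f(x)\\1&0\end{smallmatrix}\right)$. The tangent space of $Y_x$ at $\phi(x)$ is $[\phi(x),\End(V|_x)]$. By Lemma~\ref{lem:sequence}, this is the image of $\Ncal|_x$. So the evaluation map $\Phi\to Y_x$ is smooth. The determinant of the lower left block is not identically zero on the irreducible variety $Y_x$. Consequently, for general $\phi$ in any component of $\Phi$, the form $\det c(\phi)$ is nonzero at every branch point.

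If $f(x)=\lambda^2\neq0$, this determinant defines a reduced divisor on $Y_x$. To see it, pull back along the orbit map $\GL_{2n}\to Y_x$, $\gamma\mapsto\gamma^{-1}\left(\begin{smallmatrix}\lambda&0\\0&-\lambda\end{smallmatrix}\right)\gamma$. If $P$ and $P'$ are the upper and lower left blocks of $\gamma$, the pull-back is
\[
 \det(\gamma)^{-1}\det\begin{pmatrix}P&\lambda P\\P'&-\lambda P'\end{pmatrix}
 =(-2\lambda)^n\det(\gamma)^{-1}\det P\,\det P',
\]
which is squarefree. Thus the divisor $\det c=0$ in $\{f\neq0\}\times\Phi$ meets every slice $\{x\}\times\Phi$ in a reduced divisor, and so is reduced. In characteristic zero its general fiber over each component of $\Phi$ is then reduced. This says that $\det c(\phi)$ has simple zeros.
\end{proof}

Consider the finite \'etale cover of $H$ of degree $2^\delta$ given by
\[
 \widetilde H=\{(c,\Delta)\in H\times C^{(\delta)}\mid\pi_*\Delta=\operatorname{div}(\det c)\}.
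\]
For $(c,\Delta)\in\widetilde H$, the cokernel of $\pi^*c$ is the structure sheaf of the $2\delta$ distinct points of $\Delta+\iota\Delta$. Define
\[
 E_{c,\Delta}=\ker\bigl(\pi^*V^-\otimes A^{g+1}\longrightarrow\coker(\pi^*c)|_\Delta\bigr).
\]
These elementary modifications form a family of vector bundles over $\widetilde H$, and there are exact sequences
\begin{equation}\label{eq:modification}
 0\longrightarrow\pi^*V^+\longrightarrow E_{c,\Delta}\longrightarrow\OO_{\iota\Delta}\longrightarrow0.
\end{equation}

\begin{lemma}\label{lem:parametrization}
The variety $\widetilde H$ is irreducible, and every $E_{c,\Delta}$ has type $e$. If $\phi\in\Phi$ and $c=c(\phi)\in H$, then $E_\phi\simeq E_{c,\Delta}$ for some $\Delta$.
\end{lemma}

\begin{proof}
Consider the pairs $(c,\Delta)\in\widetilde H$ with $c=\diag(c_1,\dots,c_n)$, where $\deg c_i=\delta_i$. They are parametrized by a nonempty open subset of a $(\CC^*)^n$-bundle over $\prod_iC^{(\delta_i)}$, so they form a connected set. Every connected component of $\widetilde H$ surjects onto $H$, and so meets this set. Thus $\widetilde H$ is connected. Being smooth, it is irreducible.

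Next, one has
\[
 \pi_*(\pi^*V^-\otimes A^{g+1})=V^-(g+1)\oplus V^-,
\]
with $y$ acting by $(a,a')\mapsto(fa',a)$. The first summand maps onto $\pi_*(\coker(\pi^*c)|_\Delta)\simeq\coker c$, with kernel $c(V^+)$. Projection to the second summand therefore gives an exact sequence
\[
 0\longrightarrow V^+\longrightarrow\pi_*E_{c,\Delta}\longrightarrow V^-\longrightarrow0.
\]
It splits because $e_n\geq e_{n+1}$.

Finally, given $\phi$, the map
\[
 j:V\longrightarrow V^-(g+1)\oplus V^-,\qquad v\longmapsto(\pr\phi v,\ \pr v),
\]
commutes with $y$. It thus defines a map $j:E_\phi\to\pi^*V^-\otimes A^{g+1}$, whose composite with the natural map $\pi^*V^+\to E_\phi$ is $\pi^*c$. Hence $j$ is injective, and $\coker j=\coker(\pi^*c)|_\Delta$ for some subset $\Delta$ of the $2\delta$ points. Now $j(V)$ projects onto the second summand and meets the first in $c(V^+)$. So $\pi_*\coker j\simeq\coker c$, that is, $\pi_*\Delta=\operatorname{div}(\det c)$.
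\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}\textup{(iii)}]
The smoothness, codimension, and closure of $\Scal_e$ are inherited from $\Bun(\PP^1)$ through the smooth morphism of Proposition~\ref{prop:smooth}. By Lemmas~\ref{lem:general-phi} and~\ref{lem:parametrization}, the open subset of $\widetilde H$ where $E_{c,\Delta}$ is semistable is irreducible and has dense image in $\Scal_e$.
\end{proof}

\section{The types of stable bundles}\label{sec:existence}

We obtain stable bundles by deforming a sum of line bundles. The next two lemmas show that a destabilizing subbundle can almost never persist along a whole stratum.

\begin{lemma}\label{lem:persist}
Let $0\to F\to E\to G\to0$ be an exact sequence of bundles on $C$, all of whose Harder--Narasimhan slopes lie in $[0,1]$. Suppose that the natural map $\Ext^1(E,E)\to\Ext^1(F,G)$ vanishes on the kernel of $\Ext^1(E,E)\to\Ext^1(\pi_*E,\pi_*E)$. Then $\Ext^1(F,G)\to\Ext^1(\pi_*F,\pi_*G)$ is injective.
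\end{lemma}

\begin{proof}
The connecting maps of \eqref{eq:sequence} are the rows of a commutative square
\[
 \begin{array}{ccc}
 H^0(\Ncal(E,E))&\longrightarrow&\Ext^1(E,E)\\
 \downarrow&&\downarrow\\
 H^0(\Ncal(F,G))&\longrightarrow&\Ext^1(F,G).
 \end{array}
\]
By hypothesis the composite is zero. The kernel of the surjection $\Ncal(E,E)\to\Ncal(F,G)$ is an extension of $\Ncal(F,F)$ by $\Ncal(G,E)$, and both have vanishing $H^1$ by \eqref{eq:N-dual}. So the left arrow is surjective, and the bottom arrow is zero. The long exact sequence of \eqref{eq:sequence} gives the claim.
\end{proof}

\begin{lemma}\label{lem:numerical}
Let $F$ and $G$ be nonzero bundles on $C$ with $0\leq\mu(G)\leq\mu(F)\leq1$, whose types have all entries in $[-g,0]$. If
\[
 \dim\Ext^1(F,G)\leq\dim\Ext^1(\pi_*F,\pi_*G),
\]
then $\mu(F)=\mu(G)=1$, $h^0(F)=\rank F$, and $h^0(G)=\rank G$.
\end{lemma}

\begin{proof}
Let $r,r'$ be the ranks and $(a_i),(a'_j)$ the types of $F,G$. Put $v=1-\mu(F)$ and $w=1-\mu(G)$, so that $0\leq v\leq w$. The numbers $\alpha_i=1+a_i/g$ and $\beta_j=-a'_j/g$ lie in $[0,1]$, and
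\[
 \sum_i\alpha_i=r\Bigl(1-\frac vg\Bigr),\qquad\sum_j\beta_j=r'\Bigl(1+\frac wg\Bigr).
\]
Since $a_i-a'_j=g(\alpha_i+\beta_j-1)\leq g\alpha_i\beta_j$, we have
\begin{equation}\label{eq:pointwise}
 \max\{0,a_i-a'_j-1\}\leq\max\{0,g\alpha_i\beta_j-1\}\leq(g-1)\alpha_i\beta_j.
\end{equation}
The last inequality is strict unless $\alpha_i\beta_j\in\{0,1\}$. Summing over $i$ and $j$,
\[
 \dim\Ext^1(\pi_*F,\pi_*G)\leq rr'\Bigl(g-1+\frac{g-1}g(w-v)-\frac{g-1}{g^2}vw\Bigr).
\]
On the other hand, Riemann--Roch gives $\dim\Ext^1(F,G)\geq rr'(g-1+w-v)$. The hypothesis thus forces $v=w=0$, and equality in every instance of \eqref{eq:pointwise}.

Some $\alpha_i$ and some $\beta_j$ are nonzero, so all $\alpha_i$ and $\beta_j$ lie in $\{0,1\}$. Their sums are $r$ and $r'$. Hence the two types are $(0^r,(-g)^r)$ and $(0^{r'},(-g)^{r'})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}\textup{(i)} and \textup{(ii)}]
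By \eqref{eq:extremes}, semistability implies \eqref{eq:window}, and stability with $n\geq2$ makes both inequalities strict. By \eqref{eq:symmetry}, both statements are invariant under tensoring with $A$ and under dualizing. We may therefore assume $0\leq d\leq n$. The conditions then say that all entries of $e$ lie in the following intervals:
\begin{equation}\label{eq:table}
 \begin{array}{c|cc}
 &d=0&0<d\leq n\\ \hline
 \text{weak inequalities}&[-g-1,0]&[-g,0]\\
 \text{strict inequalities}&[-g,-1]&[-g,0]
 \end{array}
\end{equation}
The only exceptional type in this range is $(0^n,(-g)^n)$, with $d=n$.

\smallskip
\emph{The exceptional type.} By \eqref{eq:modification}, $E_{c,\Delta}$ contains $\OO_C^n$ with nonzero torsion quotient. So a nonzero section vanishes somewhere, and generates a line subbundle of degree at least $1=\mu$. These bundles are dense in $\Scal_e$ and stability is open. Hence $\Scal_e$ contains no stable bundle when $n\geq2$.

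\smallskip
\emph{Existence of stable bundles.} Let $n\geq2$ and let $e$ satisfy the conditions of (ii). Take a point $P\in C$ and an effective divisor $\Delta$ of degree three containing no fiber of $\pi$. Set
\[
 E_o=\begin{cases}
 \OO_C^{\,n-d}\oplus\OO_C(P)^{\oplus d}&\text{if }d<n,\\
 \OO_C(P)^{\oplus(n-1)}\oplus\bigl(\OO_C(\Delta)\otimes A^{-1}\bigr)&\text{if }d=n.
 \end{cases}
\]
By Lemma~\ref{lem:divisor}, the type $e^o$ of $E_o$ is, respectively,
\begin{equation}\label{eq:initial}
 \bigl(0^n,(-g)^d,(-g-1)^{n-d}\bigr)\qquad\text{or}\qquad\bigl(0^{n-1},-1,1-g,(-g)^{n-1}\bigr).
\end{equation}
We claim that $e^o\preceq e$. The inequality between the $j$-th partial sums follows from $e_i\leq0$ when $j<n$, and also when $j=n>d$. When $j>n$ it follows from $e_i\geq-g$, by comparing the remaining entries. When $j=n=d$ it reads $e_1+\dots+e_n\leq-1$, which holds because $e$ is not exceptional.

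Let $(S,o)$ be the base of a miniversal deformation $(E_\sigma)_{\sigma\in S}$ of $E_o$. After shrinking $S$ we may assume that, for every $\sigma\in S$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the Kodaira--Spencer map at $\sigma$ is surjective;
\item the Harder--Narasimhan slopes of $E_\sigma$ lie in $[0,1]$;
\item if $d=n$, every subsheaf $F\subset E_\sigma$ of slope one has $h^0(F)+h^0(E_\sigma/F)<n$.
\end{enumerate}
Indeed, (a) and (b) are open conditions that hold at $o$. Condition (c) is open by semicontinuity and properness of the relative Quot scheme. It holds at $o$ because $E_o$ is then polystable of slope one, so that $F$ is a direct summand, and $h^0(E_o)=n-1$.

By (a), (b), and Proposition~\ref{prop:smooth}, the morphism $S\to\Bun(\PP^1)$ is smooth, hence open. Since $e^o\preceq e$, the locus $S_e\subset S$ of bundles of type $e$ is nonempty. It is smooth, and $T_\sigma S_e$ maps onto
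\[
 N_\sigma=\ker\bigl(\Ext^1(E_\sigma,E_\sigma)\to\Ext^1(\pi_*E_\sigma,\pi_*E_\sigma)\bigr).
\]

Suppose that no $E_\sigma$ with $\sigma\in S_e$ is stable. Each then has a proper stable subbundle $F$ of slope $\mu_{\max}(E_\sigma)$. By (b), the pair $F$, $G=E_\sigma/F$ has the following properties: $F$ is stable with $\mu\leq\mu(F)\leq1$, and $G$ is a nonzero bundle with Harder--Narasimhan slopes in $[0,1]$. These properties define an open subscheme $Q$ of a finite union of relative Quot schemes over $S_e$, and $Q\to S_e$ is surjective. By generic smoothness, its differential is surjective at some point $(\sigma,F)$. So $F$ extends to every first-order deformation of $E_\sigma$ in $N_\sigma$. Equivalently, $N_\sigma$ maps to zero in $\Ext^1(F,G)$. Lemma~\ref{lem:persist} gives
\[
 \dim\Ext^1(F,G)\leq\dim\Ext^1(\pi_*F,\pi_*G).
\]

We check the other hypotheses of Lemma~\ref{lem:numerical}. One has $0\leq\mu(G)\leq\mu\leq\mu(F)\leq1$. There are no nonzero maps from $A$ to $F$ or $G$, so their types have entries at most $0$. The entries for $G$ are at least $-g$, since $\pi_*G$ is a quotient of $\OO(e)$. If $F$ had an entry below $-g$, then $\Hom(F,\OO_C)\neq0$ by \eqref{eq:extremes}, and stability would give $F\simeq\OO_C$. Then $d=0$ and $e_1\geq0$, contrary to \eqref{eq:table}.

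Lemma~\ref{lem:numerical} now gives $d=n$, $\mu(F)=1$, and $h^0(F)+h^0(G)=n$. This contradicts (c), and proves (ii).

\smallskip
\emph{Existence of semistable bundles.} For $0<d<n$ this follows from (ii) and \eqref{eq:table}. For $d=0$ and $d=n$, the semistable bundles $\OO_C^n$ and $\OO_C(P)^{\oplus n}$ have types $(0^n,(-g-1)^n)$ and $(0^n,(-g)^n)$. These are $\preceq e$ for every $e$ allowed by \eqref{eq:table}. We conclude because $\Mcal\to\Bun(\PP^1)$ is open.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
In (i), the matrix $D_e$ is linear by Lemma~\ref{lem:model}, so $X^k_e$ is a cone.

For (ii), take $e=(1,(-1)^{2n-2},-3)$. As $2<g-1<2(g-2)$, Theorem~\ref{thm:types} provides a stable bundle of this type. Put $v_m=z_{2n,1,m-2}$, $x_i=z_{2n,i,-2}$, and $x'_i=z_{i,1,0}$ for $1<i<2n$. In the complex of Lemma~\ref{lem:model},
\begin{align*}
 T(\epsilon_1)&=(v_0t^2+v_1t)\epsilon_{2n},&
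 T(t\epsilon_1)&=\textstyle\sum_ix'_it\epsilon_i+(v_0t^3+v_1t^2+v_2t)\epsilon_{2n},\\
 T(\epsilon_i)&=t\epsilon_i+x_it^2\epsilon_{2n},&
 T(\epsilon_{2n})&=t^3\epsilon_{2n}.
\end{align*}
Eliminating the pivots yields
\[
 D_e=\begin{pmatrix}v_0&v_1-\sum_ix_ix'_i\\v_1&v_2\end{pmatrix},
\]
whose determinant is the stated equation. Its singular locus is $v_0=v_1=v_2=\sum_ix_ix'_i=0$, of codimension four in $M$. The tangent cone $v_0v_2=v_1^2$ is singular along a linear space of codimension three in $T_EM$. So the two germs are not isomorphic.
\end{proof}

\section{Reducedness of the Fitting loci}

The closure of a single stratum of $\Bun(\PP^1)$ is cut out, with its reduced structure, by Fitting ideals of all the twists together \cite{LLV}. A Brill--Noether locus uses only one twist and is usually reducible, so we need a different statement. The induction below follows the pattern of geometric vertex decomposition \cite{KMY}, as applied to Schubert varieties in \cite{Kn,EH}.

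\begin{proposition}\label{prop:reduced}
Let $\Vcal$ be a bundle of rank $N\geq2$ on $\PP^1\times S$ such that $S\to\Bun(\PP^1)$ is smooth. Then every ideal $J_k(\Vcal)$ is radical.
\end{proposition}

\begin{proof}
By a \emph{chain} we mean a sequence $(V_i)_{i\in\ZZ}$ of rank $N$ bundles on $\PP^1$, with $V_{i-1}\subset V_i$ of colength one and $V_{i+N}=V_i(\infty)$. A chain amounts to a bundle $V_0$ with a complete flag in its fiber at $\infty$. So the stack $\Pcal$ of chains is smooth and surjective over the stack of rank $N$ bundles. A \emph{rank locus} is a closed substack of $\Pcal$ defined by finitely many conditions $h^0(V_i)\geq k$, that is, by a finite sum of ideals $J_k(\Vcal_i)$. Reducedness is local for the smooth topology, so it suffices to prove that all rank loci are reduced. We show that they are all reduced at a given chain $V_\bullet$, by induction on the finite sum
\[
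 \tau(V_\bullet)=\sum_i\min\{h^0(V_i),h^1(V_i)\}.
\]
If $\tau=0$, each $J_k(\Vcal_i)$ is the zero ideal or the unit ideal near $V_\bullet$, and the claim is clear. Assume $\tau>0$.

\smallskip
\emph{Step 1: a pencil of chains.} At each step of the chain, either $h^0$ increases by one or $h^1$ decreases by one. Some $V_i$ has $h^0>0$ and $h^1>0$. So a step of the first kind precedes a step of the second kind, and there is an index $j$ with
\[
 h^0(V_{j-1})<h^0(V_j)=h^0(V_{j+1}).
\]
Congruences below are modulo $N$. Forgetting the terms $V_i$ with $i\equiv j$ makes $\Pcal$ a $\PP^1$-bundle, whose fiber $\Lambda$ is the space of lines in $V_{j+1}/V_{j-1}$. Choose an affine smooth chart $U$ of its base on which $\Vcal_{j+1}/\Vcal_{j-1}$ is trivial. This gives a smooth chart $U\times\Lambda\to\Pcal$ in which our chain is a point $(o,\lambda_0)$.

For $\lambda\neq\lambda_0$, the $j$-th term of the chain $(o,\lambda)$ meets $V_j$ in $V_{j-1}$. So it has the same sections as $V_{j-1}$. Semicontinuity for the other terms, only finitely many of which contribute, shows that $\tau(o,\lambda)<\tau(V_\bullet)$ for general $\lambda$. By induction, every rank locus is reduced at $(o,\lambda)$ for general $\lambda$.

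\smallskip
\emph{Step 2: the projection of a rank locus.} Let $Z\subset U\times\Lambda$ be the pull-back of a rank locus. Define $Z'\subset U$ by keeping the conditions with $i\not\equiv j$, and replacing each condition $h^0(V_i)\geq k$ with $i\equiv j$ by the two conditions
\[
 h^0(V_{i-1})\geq k-1,\qquad h^0(V_{i+1})\geq k.
\]
We claim that $Z$ is a closed subscheme of $Z'\times\Lambda$, cut out by linear forms on $\Lambda$ with coefficients in $\OO(Z')$, and that $Z\to Z'$ is surjective.

Consider a condition with $i\equiv j$. Shrinking $U$, represent the direct image of $\Vcal_{i+1}$ by $\partial:K^0\to K^1$. The map to $\Vcal_{i+1}/\Vcal_{i-1}\simeq\OO_U^2$ is given by two rows $\rho,\rho':K^0\to\OO_U$. The direct image of $\Vcal_{i-1}$ is represented by $\partial$ with both rows appended. That of $\Vcal_i$ is represented by $\partial$ with the single row $\xi\rho+\xi'\rho'$ appended, where $\xi,\xi'$ are homogeneous coordinates on $\Lambda$. Laplace expansion gives
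\[
 J_k(\Vcal_{i+1})+J_{k-1}(\Vcal_{i-1})\subset J_k(\Vcal_i).
\]
Each minor generating $J_k(\Vcal_i)$ either lies in $J_k(\Vcal_{i+1})$ or is a linear form in $\xi,\xi'$. This proves the first claim.

For surjectivity, take a point of $Z'$, with terms $W_i$ for $i\not\equiv j$. Let $i_0\equiv j$ be the least index for which there is a section $\eta\in H^0(W_{i_0+1})\setminus H^0(W_{i_0-1})$. Complete the chain using the line spanned by $\eta$. If $i=i_0+mN$ with $m\geq0$, the section $t^m\eta$ shows that $h^0(W_i)=h^0(W_{i-1})+1$. If $i\equiv j$ and $i<i_0$, then $h^0(W_i)=h^0(W_{i+1})$. So the completed chain lies in $Z$.

\smallskip
\emph{Step 3: reducedness.} The scheme $Z'\times\Lambda$ also comes from a rank locus, so $Z'$ is reduced at $o$ by Step~1. Let $Z^\circ$ be the open set where $Z$ is reduced. For general $\lambda\in\Lambda$, the fiber $Z^\circ_\lambda$ is reduced, because the characteristic is zero. By Step~1, $Z_\lambda$ is then reduced at $o$. Moreover, for general $\lambda$ no irreducible component of $Z$ lies in $Z_\lambda$. Fix such a $\lambda\neq\lambda_0$, and choose a coordinate $w$ on $\Lambda$ for which $\lambda=\infty$. Shrink $U$ so that $Z'$ and $Z_\infty$ are reduced.

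Put $R'=\OO(Z')$. By Step~2, $Z\setminus Z_\infty$ is defined by an ideal $I=(a_\nu w+b_\nu)_\nu\subset R'[w]$, and $Z_\infty$ by the radical ideal $(a_\nu)_\nu\subset R'$. Let $\theta\in\sqrt I$ have positive degree in $w$. Its homogenization vanishes on the dense subset $Z\setminus Z_\infty$ of $Z$, hence on $Z_\infty$. So the leading coefficient of $\theta$ lies in $(a_\nu)_\nu$, and subtracting an element of $I$ lowers the degree. Repeating this, we may assume $\theta\in R'$. Then $\theta$ vanishes on $Z$, and hence on $Z'$ by surjectivity. As $R'$ is reduced, $\theta=0$. Thus $I$ is radical, and $Z$ is reduced at $(o,\lambda_0)$.
\end{proof}

\section{Global structure of the Brill--Noether loci}\label{sec:global}

We now prove Theorem~\ref{thm:global}. Fix $k,k'\geq1$ as there. For a type $e$, put
\begin{align*}
 p(e)&=\#\{i\mid e_i\geq0\}=h^0(\OO(e))-h^0(\OO(e)(-1)),\\
 q(e)&=\#\{i\mid e_i\leq-2\}=h^1(\OO(e))-h^1(\OO(e)(1)).
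\end{align*}
By semicontinuity,
\begin{equation}\label{eq:pq}
 e'\preceq e\ \text{ and }\ h^0(\OO(e'))=h^0(\OO(e))\quad\Longrightarrow\quad p(e')\leq p(e),\ \ q(e')\leq q(e).
\end{equation}

Let $1\leq p\leq k$ and $1\leq q\leq k'$, with $p+q=\min\{2n,k+k'\}$. Define a type $w(p,q)$ as follows. It has $p$ nonnegative entries, as equal as possible, with sum $k-p$. It has $q$ entries at most $-2$, as equal as possible, with sum $-k'-q$. All other entries are $-1$; these occur only if $(p,q)=(k,k')$. This type has $h^0=k$. Its extreme entries are $\lceil k/p\rceil-1$ and $-\lceil k'/q\rceil-1$, and
\begin{equation}\label{eq:codim}
 u(w(p,q))=qk+pk'-pq=kk'-(k-p)(k'-q).
\end{equation}
The following lemma is contained in \cite{La,CPJ}; we include the short proof.

\begin{lemma}\label{lem:maximal}
The $w(p,q)$ are the maximal elements, for $\preceq$, among the types with $h^0\geq k$.
\end{lemma}

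\begin{proof}
Replacing two entries $a\geq a'+2$ by $a-1$ and $a'+1$ produces a strictly larger type. Let $e$ be maximal. Since $k,k'\geq1$, one has $e_1\geq0$ and $e_{2n}\leq-2$. The move applied to these two entries lowers $h^0$ by one, so $h^0(\OO(e))=k$. A move applied to two entries that are both at least $-1$, or both at most $-1$, preserves $h^0$. So no such move is possible, and $e=w(p(e),q(e))$. Distinct $w(p,q)$ are incomparable by \eqref{eq:pq}, since $p+q$ is fixed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
(i) The morphism from the stable locus of $\Mcal$ to $\Bun(\PP^1)$ is open. By Lemma~\ref{lem:maximal}, $B^k$ is therefore the union of the closures of the loci of stable bundles of the types $w(p,q)$. The strict form of \eqref{eq:window} for $w(p,q)$ reads
\[
 2(\lceil k/p\rceil-1)<\mu<2(g-\lceil k'/q\rceil).
\]
This is equivalent to $k\leq sp$ and $k'\leq s'q$, and so selects the pairs \eqref{eq:pairs}. As $p$ and $q$ run through their intervals in \eqref{eq:pairs}, the sum $p+q$ takes every value from $\lceil k/s\rceil+\lceil k'/s'\rceil$ to $k+k'$. Hence such a pair exists exactly when \eqref{eq:nonempty} holds.

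If $w(p,q)=(a^n,(a-g)^n)$, then $d=(2a+1)n$, $s=a+1$, and $k=sn$. Conversely, suppose $(d,k)=((2s-1)n,sn)$. Then $s'=g-s$ and $k'=s'n$. The only pair in \eqref{eq:pairs} is $(n,n)$, and $w(n,n)$ is exceptional. Part (i) now follows from Theorem~\ref{thm:types}(ii).

\smallskip
(ii) By Theorem~\ref{thm:types}(iii), the closures just found are irreducible, of codimension \eqref{eq:codim}. By Lemma~\ref{lem:maximal}, none contains another. So they are the components of $B^k$. Reducedness follows from Propositions~\ref{prop:smooth} and~\ref{prop:reduced}.

Call a bundle on $\PP^1$ balanced if the degrees of its summands differ by at most one. Lin \cite[Theorem~1]{Lin} proves that, in characteristic zero, the closure of the stratum of $\OO(e)$ in $\Bun(\PP^1)$ has rational singularities whenever $\OO(e)$ is a direct sum of two balanced bundles. This applies to $w(p,q)$, and the property is preserved by smooth pull-back.

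For connectedness it is enough, by Theorem~\ref{thm:types}(iii), to show that the types of stable bundles have a least element for $\preceq$; its stratum then lies on every component. The symmetries \eqref{eq:symmetry} preserve $\preceq$, so assume $0\leq d\leq n$. Among the types with entries in a given interval, the one with at most one entry in the interior is the least. By \eqref{eq:table}, this settles the case $d<n$. For $d=n$ the least element is the second type in \eqref{eq:initial}, as was shown there.

\smallskip
(iii) Use the matrix $D_e$ of Lemma~\ref{lem:model}. If $h^0(E)>k$, the ideal of $B^k$ lies in the square of the maximal ideal of $E$. As $B^k$ has positive codimension, it is singular at $E$.

Suppose $h^0(E)=k$, and put $p_0=p(e)$ and $q_0=q(e)$. The ideal is generated by the entries of $D_e$. Their linear parts are exactly the variables $z_{i,j,m}$ with $e_i\leq-2$ and $e_j\geq0$. So $T_EB^k$ has codimension
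\[
 \sum_{e_i\leq-2,\ e_j\geq0}(e_j-e_i-1)=kk'-(k-p_0)(k'-q_0).
\]
Thus $B^k$ is smooth at $E$ if and only if some component through $E$, with index $(p,q)$, satisfies
\[
 (k-p)(k'-q)=(k-p_0)(k'-q_0).
\]
By \eqref{eq:pq}, every component through $E$ has $p\geq p_0$ and $q\geq q_0$. Equality therefore holds if $p_0=k$, if $q_0=k'$, or if $p_0+q_0=2n$. These are the three cases in the statement. In any other case $p_0<k$, $q_0<k'$, and $p_0+q_0<p+q$, so the left side is strictly smaller.

\smallskip
(iv) Repeat the argument with Theorem~\ref{thm:types}(i) in place of (ii). The weak inequalities \eqref{eq:window} for $w(p,q)$ are equivalent to $k\leq sp$ and $k'\leq s'q$ for the new values of $s$ and $s'$, and no type is excluded. The types of semistable bundles have a least element by the first row of \eqref{eq:table}.
\end{proof}

\end{document}
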